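\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rr}{\operatorname{r}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{A matrix identity gives the cactus bound for vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

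\begin{abstract}
  Ga\l{}\k{a}zka proved that the determinantal equations attached to a vector bundle vanish on cactus varieties. We obtain this theorem in full from
  one application of the distributive law to a product of matrices. The same identity gives a short proof of Buczy\'nski's cactus barrier for
  smooth varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite-dimensional vector space over an algebraically closed field $\K$ of any characteristic, and let $X \subseteq \PP W$ be a
non-degenerate projective variety, possibly singular. The \emph{linear span} of a closed subscheme $R \subseteq X$ is the subspace
$\langle R \rangle \subseteq W$ cut out by the linear forms that vanish on $R$. The \emph{cactus rank} of $F \in W$ and the $r$-th \emph{cactus
variety} are
\begin{align*}
  \crr(F) &= \min \{\length R \mid R \subseteq X \text{ finite},\ F \in \langle R \rangle\},\\
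  \kappa_r(X) &= \overline{\{[F] \in \PP W \mid \crr(F) \leq r\}}.
\end{align*}
If only reduced schemes $R$ are allowed, one gets the rank $\rr(F)$ and the secant variety $\sigma_r(X)$.

The standard source of equations for $\sigma_r(X)$ is the following observation.

\begin{proposition}\label{prop:points}
  If a matrix $M$ of linear forms on $W$ has rank at most $k$ at every point of $X$, then $\rank M(F) \leq k \cdot \rr(F)$ for all $F \in W$.
\end{proposition}

Indeed, by linearity $M(F)$ is a sum of $\rr(F)$ matrices of rank at most $k$. Landsberg and Ottaviani \cite[Section 5]{LO} obtain such matrices from
vector bundles.

\begin{construction}\label{con:bundle}
  Assume that $X$ is embedded by the complete linear system of a very ample line bundle $\cL$, so that $W^* = H^0(X,\cL)$. Given a vector bundle $\cE$
  on $X$, choose bases $s_1,\dots,s_p$ of $H^0(X,\cE)$ and $t_1,\dots,t_q$ of $H^0(X,\cL\otimes\cE^\vee) = \Hom(\cE,\cL)$. Then
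  \begin{equation*}
    M = M^{\cE} = \bigl(t_\beta(s_\alpha)\bigr)_{\alpha,\beta}
  \end{equation*}
  is a $p \times q$ matrix of linear forms on $W$. Its value $M(F)$ is the matrix of the tensor denoted by $j^{\cE}(F)$ in \cite{Gal}.
\end{construction}

Ga\l{}\k{a}zka discovered that these matrices also bound the cactus rank. The case of catalecticant matrices is earlier, and is due to Buczy\'nska and
Buczy\'nski \cite[Proposition 3.6]{BB}.

\begin{theorem}[{\cite[Theorem 4]{Gal}}]\label{thm:main}
  Let $\cE$ be a locally free sheaf of rank $e \geq 1$ on $X$, and let $M = M^\cE$. Every $F \in W$ satisfies
  \begin{equation*}
    \crr(F) \geq \frac{\rank M(F)}{e}.
  \end{equation*}
  For every $r \geq 0$, the minors of $M$ of size $re+1$ vanish on $\kappa_r(X)$.
\end{theorem}

Thus these minors cannot cut out $\sigma_r(X)$ when $\sigma_r(X) \neq \kappa_r(X)$, as happens for many Veronese varieties
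\cite[Corollary 5]{Gal}.

The proof in \cite{Gal} studies the kernel of $M(F)$. It establishes an apolarity lemma, extends it to vector bundles by means of two commutative
diagrams, and estimates $h^0(X,\mathcal{I}_R\otimes\cE)$ from the twisted ideal sequence of $R$ \cite[Propositions 6, 7 and 9]{Gal}. The three
statements are then combined by rank--nullity.

Buczy\'nski \cite[Sections 2 and 4]{Buc} studies the image instead. For any matrix of linear forms of constant rank on $X$, he forms the image bundle,
confines its restriction to $R$ to a small constant subspace, and proves a criterion for a scheme to map into the corresponding linear space of
matrices. According to \cite{Buc}, this result of his was first presented in Ga\l{}\k{a}zka's thesis. By deforming $R$, he also replaces the hypothesis
of constant rank by smoothness of $X$. Theorem \ref{thm:main} makes neither assumption.

In Section \ref{sec:proof} we show that neither the kernel nor the image has to be studied, because the argument for Proposition \ref{prop:points}
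works for schemes. We write $M(F)$ explicitly as a sum of $\length R$ matrices of rank at most $e$. The proof has no auxiliary propositions, and uses no
ideal sheaves, exact sequences or apolarity for bundles.

Two elementary inputs are shared with both earlier proofs: the definition of the linear span, which \cite[Proposition 6]{Gal} restates, and the
triviality of bundles on a finite scheme. The simplification is that one line of matrix algebra replaces everything that follows them. The columns of
our matrices $P_i$ play the part of Buczy\'nski's constant subspace. The idea of factoring a matrix of functions first and extracting coefficients
afterwards comes from the barrier proofs of Efremenko, Garg, Oliveira and Wigderson \cite[Section 3]{EGOW}, who apply it to matrices of polynomials;
see also \cite{GMOW}.

Section \ref{sec:analogues} is not needed for Theorem \ref{thm:main}. There the same identity shortens the proof of Buczy\'nski's theorem for smooth
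varieties, and we return to the two questions at the end of \cite{Gal}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
  Let $F \in \langle R \rangle$, where $R \subseteq X$ is finite of length $r$, and let $a_1,\dots,a_r$ be a basis of the $\K$-algebra
  $A = H^0(R,\cO_R)$.

  The space underlying $R$ is discrete, so the locally trivial bundles $\cL$ and $\cE$ are trivial on $R$. Fix trivializations. Each $s_\alpha$ then
  restricts to a row vector in $A^e$, each $t_\beta$ to a column vector, and $t_\beta(s_\alpha)$ to their product. That is,
  \begin{equation*}
    M|_R = PQ, \qquad P \in A^{p\times e},\quad Q \in A^{e\times q}.
  \end{equation*}

  A linear form $\ell \in W^*$ that vanishes on $R$ vanishes at $F$. So $\ell|_R \mapsto \ell(F)$ is a well-defined linear functional on a subspace of
  $A$. Extend it to a $\K$-linear map $\varphi\colon A \to \K$, and apply $\varphi$ to matrices entrywise. Writing $P = \sum_i a_iP_i$ with
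  $P_i \in \K^{p\times e}$, we get
  \begin{equation}\label{eq:identity}
    M(F) = \varphi(PQ) = \sum_{i=1}^r P_i\,\varphi(a_iQ).
  \end{equation}
  Each $P_i$ has $e$ columns, so each summand has rank at most $e$. Hence $\rank M(F) \leq re$, and taking $R$ of minimal length gives the inequality.
  For any $r$, the minors of size $re+1$ therefore vanish wherever $\crr(F) \leq r$, and so on the closure $\kappa_r(X)$.
\end{proof}

\begin{example}\label{ex:leibniz}
  If $R$ consists of reduced points $y_1,\dots,y_r$ and $a_i$ is the indicator function of $y_i$, then \eqref{eq:identity} reads
  $M(F) = \sum_i \varphi(a_i)\,P(y_i)Q(y_i)$. This is the proof of Proposition \ref{prop:points}. If $A = \K[\varepsilon]/(\varepsilon^2)$ with basis
  $1,\varepsilon$, and $\varphi$ extracts the coefficient of $\varepsilon$, then \eqref{eq:identity} is the Leibniz rule.
\end{example}

\begin{remark}\label{rem:field}
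  The second equality in \eqref{eq:identity} holds over any field. So if $A$ is a commutative algebra of dimension $r$ over a field, $\varphi$ is a
  linear functional on $A$, and $P$, $Q$ are matrices over $A$ with $k$ columns and $k$ rows respectively, then $\rank\varphi(PQ) \leq kr$.

  The factorization cannot be weakened to the vanishing of minors. For $A = \K[\varepsilon]/(\varepsilon^2)$ and $\varphi$ as in Example
  \ref{ex:leibniz}, all $2\times 2$ minors of $\varepsilon I_p$ are zero, yet $\varphi(\varepsilon I_p)$ has rank $p$. This is the phenomenon behind
  Buczy\'nski's example \cite[Example 3]{Gal}.
\end{remark}

\section{Smooth, homogeneous and reflexive analogues}\label{sec:analogues}

At a smooth point, the vanishing of minors does give a factorization after a generic translation. Translating into general position is the idea of
\cite[Section 2]{Buc} and of \cite[Lemma 3.2]{EGOW}. Thanks to Remark \ref{rem:field} it can be done by a single substitution, which replaces the flat
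families and limits of linear spans of \cite{Buc}. In the next theorem the linear system embedding $X$ need not be complete.

\begin{theorem}[{\cite[Section 1.3]{Buc}}]\label{thm:smooth}
  Let $M$ be a matrix of linear forms on $W$ of rank at most $k$ at every point of $X$. If $R$ is a finite subscheme of the smooth locus of $X$ and
  $F \in \langle R \rangle$, then $\rank M(F) \leq k \cdot \length R$.
\end{theorem}

\begin{proof}
  The space $\langle R \rangle$ is the sum of the spans of the connected components of $R$, and matrix rank is subadditive. So we may assume that $R$
  is supported at one point. Trivialize $\cO_X(1)$ near that point and identify the completed local ring with $\K[[x]]$, where $x = (x_1,\dots,x_n)$.
  Then $M$ becomes a matrix $N(x)$ of power series whose minors of size $k+1$ vanish. If $N = 0$, then $M|_R = 0$ and so $M(F) = 0$. Otherwise, after
  lowering $k$, we may assume that some $k\times k$ submatrix $D(x)$ has non-zero determinant.

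  The algebra $A = H^0(R,\cO_R)$ is a quotient of $\K[[x]]$, and the images $\xi = (\xi_1,\dots,\xi_n)$ of the variables are nilpotent. As in Section
  \ref{sec:proof}, we have $M(F) = \varphi(N(\xi))$ for a linear functional $\varphi$ on $A$. Let $\K'$ be the fraction field of $\K[[x]]$. The
  substitution $x \mapsto x+\xi$ is a ring homomorphism
  \begin{equation*}
    \K[[x]] \longrightarrow A[[x]] = A\otimes_\K \K[[x]] \subseteq A' := A\otimes_\K \K',
  \end{equation*}
  so the minors of $N(x+\xi)$ of size $k+1$ vanish. Moreover, $\det D(x+\xi)$ is a unit of $A'$, because modulo the nilpotent ideal $(\xi)$ it is the
  non-zero element $\det D(x)$ of $\K'$. It follows that
  \begin{equation*}
    N(x+\xi) = P \, D(x+\xi)^{-1}Q,
  \end{equation*}
  where $P$ and $Q$ consist of the $k$ columns and the $k$ rows of $N(x+\xi)$ that pass through $D$. Indeed, by the Schur complement formula, each
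  entry of the difference of the two sides is either zero or, up to sign, a minor of size $k+1$ divided by $\det D(x+\xi)$.

  Extend $\varphi$ to a $\K'$-linear map $A' \to \K'$, and put $r = \length R = \dim_{\K'}A'$. By Remark \ref{rem:field}, the minors of size $kr+1$ of
  $\varphi(N(x+\xi))$ vanish. This matrix has entries in $\K[[x]]$, and its value at $x = 0$ is $M(F)$. Hence $\rank M(F) \leq kr$.
\end{proof}

Homogeneous varieties are smooth, so Buczy\'nski's theorem gives a positive answer to \cite[Question 11]{Gal}, which asks for the cactus bound for
matrices coming from representation theory. The other question, \cite[Question 13]{Gal}, asks for a rank bound from reflexive sheaves. Construction
\ref{con:bundle} makes sense for every coherent sheaf, and the answer is again positive.

\begin{corollary}
  Let $X$ be embedded as in Construction \ref{con:bundle}, and let $\cF$ be a coherent sheaf of generic rank $f$ on $X$. Then
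  $\rank M^{\cF}(F) \leq f\cdot\rr(F)$ for all $F \in W$. If $X$ is smooth, then also $\rank M^{\cF}(F) \leq f\cdot\crr(F)$.
\end{corollary}

\begin{proof}
  At each point of the dense open set where $\cF$ is locally free, $M^\cF$ factors as in Section \ref{sec:proof} and so has rank at most $f$. This is a
  closed condition, so it holds on all of $X$. Now apply Proposition \ref{prop:points} and Theorem \ref{thm:smooth}.
\end{proof}

\end{document}
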